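# The position of the front for nonlocal Fisher–KPP equations with arbitrary time dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the front for a nonlocal Fisher–KPP equation whose kernel and growth rate depend measurably on time, with no averaging assumption. To first order, the position is the value $m(t)$ of a minimization problem over monotone decay rates. Under a non-criticality condition, the level sets lie between $m(t)-Ct^{1/3}$ and $m(t)+C$, and the exponent $1/3$ is optimal. For a time-independent kernel, $m(t)$ is explicit, and a spreading speed exists if and only if the growth rate has a Cesàro mean. This closes the gap of order $t$ left open by Ducrot and Jin. We also prove a shape theorem in every dimension.

## 1. Introduction

### 1.1 Setting

Consider
$$
\partial_tu=\int_{\mathbb R^d}K(t,y)[u(t,x-y)-u(t,x)]\,dy+uf(t,u),\qquad u(0,\cdot)=u_0, \tag{1}
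$$
where $u_0$ is continuous, $0\le u_0\le1$ and $u_0\not\equiv0$. The least mean of a bounded function $h$ is $\lfloor h\rfloor=\lim_{T\to\infty}\inf_{s\ge0}T^{-1}\int_s^{s+T}h$. We assume throughout:

- **(F)** $f$ is measurable in $t$ and $\ell$-Lipschitz in $u\in[0,1]$. Moreover $f(t,1)=0$, $f(t,u)\le\mu(t):=f(t,0)$, and $\inf_tf(t,u)>0$ for each $u\in[0,1)$.
- **(K)** $K$ is measurable and $0\le K(t,y)\le k(y)$ with $k\in L^1$. The mass $\bar K(t)=\int K(t,y)\,dy$ has positive least mean.

Write $\mu_-=\inf\mu>0$ and $\mu_+=\sup\mu<\infty$. If $K$ does not depend on $t$, we take $k=K$. It is standard that (1) has a unique solution with values in $[0,1]$, and that the comparison principle holds. Put
$$
H(t,p)=\int K(t,y)(e^{p\cdot y}-1)\,dy+\mu(t),\qquad \chi(r)=1-e^r+re^r\ge0,
$$
$$
g(t,p)=H-p\cdot\nabla_pH=\mu(t)-\int K(t,y)\chi(p\cdot y)\,dy .
$$
In Theorems 1–4 we take $d=1$ and assume only that the right tail is thin:
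$$
\sigma:=\sup\Big\{\lambda\ge0:\int k(y)e^{\lambda y}dy<\infty\Big\}\in(0,\infty].
$$
The front position at level $\vartheta\in(0,1)$ is $X_\vartheta(t)=\sup\{x:u(t,x)\ge\vartheta\}$.

### 1.2 Previous results

Ducrot and Jin [DJ] treat a continuous time-independent kernel with $K(0)>0$. Among other things, they assume that $\lfloor\mu\rfloor>\bar K$ and that $c^*=\inf_\lambda\lfloor H(\cdot,\lambda)\rfloor/\lambda$ is attained at some $\lambda^*<\sigma$. For $u_0=O(e^{-\lambda^*x})$ they place the front between
$$
c^*t-o(t)\qquad\text{and}\qquad \frac1{\lambda^*}\int_0^tH(s,\lambda^*)\,ds+o(t). \tag{2}
$$
They prove analogous bounds for slower decay, and convergence to $1$ behind the lower bound when $f$ is logistic. The bounds (2) can differ by order $t$. They state the behaviour of $u(t,\beta t)$ in between as an open problem, analogous to one for local diffusion [NR].

The strongest later result for (1) that I know is due to Jin and Zhou [JZ]. They work under (F) and (K), with both tails of $k$ thin and an endpoint condition on the tails. They obtain exact spreading speeds and convergence to $1$, **provided that $\mu$ and $K(\cdot,y)$ have uniform means**. Their precision is $o(t)$. In time-independent media, the logarithmic delay [G] and the invasion shape in $\mathbb R^d$ (see [ADR, GLL]) are known.

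A related theory concerns families of media that vary regularly on the scale of a prescribed time horizon. Delays of order $t^{1/3}$ were found there in [FZ, NRR, MZ]. For branching random walks in such media, Mallein [M] obtained an optimization problem with a monotone parameter, together with the exact $t^{1/3}$ term. Concave hulls appear in the related work of Bovier and Kurkova [BK], and constrained optimal paths go back to Freidlin [F]. These works motivate formula (3) and the scale $t^{1/3}$. Here the medium is fixed and merely measurable.

### 1.3 New results

For $0<\Lambda\le\sigma$ define
$$
m_\Lambda(t)=\inf\Big\{\int_0^t\frac{H(s,\lambda(s))}{\lambda(s)}\,ds\ :\ \lambda:[0,t]\to(0,\Lambda)\text{ nonincreasing}\Big\}. \tag{3}
$$
An asymmetric kernel can carry the population away from the origin, so we need a reference point inside the invaded region. Fix $B_0$ with $\int_{|y|>B_0}k\le\frac14\min(\mu_-,\lfloor\bar K\rfloor)$, and set
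$$
b(t)=\int_0^t\int_{|y|\le B_0}yK(s,y)\,dy\,ds .
$$
For even kernels $b=0$. Under the hypotheses of [DJ], $b(t)$ can also be replaced by $0$ below (Section 8).

**Theorem 1.** Let $0<\Lambda<\sigma$. There are $c,C>0$ such that the following hold.

(a) If $u_0(x)=O(e^{-\Lambda x})$ as $x\to+\infty$, then $u(t,x)\le Ce^{-c(x-m_\Lambda(t))}$ for all $t,x$.

(b) Suppose that $\liminf_{x\to+\infty}e^{\Lambda x}u_0(x)>0$, or that
$$
\sup_{t\ge0}\int_0^tg(s,\Lambda)\,ds<\infty. \tag{S}
$$
Then $u(t,x)\to1$ as $t\to\infty$, uniformly for $b(t)\le x\le m_\Lambda(t)-Ct^{1/3}$.

When both parts apply, for each $\vartheta$ and all large $t$,
$$
m_\Lambda(t)-Ct^{1/3}\le X_\vartheta(t)\le m_\Lambda(t)+C_\vartheta .
$$

For example, (S) holds for $\Lambda$ close to $\sigma$ if $K$ is time-independent and $\int Ke^{\lambda y}\to\infty$ as $\lambda\uparrow\sigma$. This includes Gaussian and Laplace kernels, and compactly supported kernels with mass on $(0,\infty)$.

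The first order needs less. Let $\omega_-$ and $\omega_+$ be the lower and upper limits of $-x^{-1}\log u_0(x)$ as $x\to+\infty$. Both are $\infty$ for compactly supported data. Consider the condition
$$
\inf_{B>0}\ \limsup_{t\to\infty}\frac1t\int_0^t\Big(\mu(s)-\int_{|y|\le B}K(s,y)\chi(\lambda y)\,dy\Big)ds\le0\quad\text{for all }\lambda>\sigma. \tag{T}
$$
It is vacuous if $\sigma=\infty$. It holds for every time-independent kernel, since then $\int K\chi(\lambda y)=\infty$ for $\lambda>\sigma$. It also holds under the hypotheses of [JZ] (Section 8).

**Theorem 2.** Let $0<\Lambda\le\sigma$ and $\varepsilon>0$.

(a) If $\omega_-\ge\Lambda$, then $u\to0$ uniformly for $x\ge m_\Lambda(t)+\varepsilon t$.

(b) If $\omega_+\le\Lambda<\sigma$, or if $\Lambda=\sigma$ and (T) holds, then $u\to1$ uniformly for $b(t)\le x\le m_\Lambda(t)-\varepsilon t$.

When both parts apply, $X_\vartheta(t)=m_\Lambda(t)+o(t)$.

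For time-independent $K$, put
$$
L(\lambda)=\int K(y)(e^{\lambda y}-1)\,dy,\qquad c_\Lambda(a)=\inf_{0<\lambda<\Lambda}\frac{L(\lambda)+a}{\lambda},\qquad M(s)=\int_0^s\mu .
$$
Let $\hat M_t$ be the least concave majorant of $M$ on $[0,t]$.

**Theorem 3.** Let $K$ be time-independent.

(a) For $0<\Lambda\le\sigma$,
$$
m_\Lambda(t)=\int_0^tc_\Lambda(\hat M_t'(s))\,ds .
$$

Assume further that $\int_0^\infty K>0$ and $\omega_-=\omega_+>0$, and take $\Lambda=\min(\omega_+,\sigma)$.

(b) The ratio $X_\vartheta(t)/t$ converges if and only if $M(t)/t$ converges. If $M(t)/t\to a$, the speed is $c_\Lambda(a)$.

(c) Let $c_-$ and $c_+$ be the lower and upper limits of $m_\Lambda(t)/t$, and let $\beta\ge b(1)$. Then $u(t,\beta t)\to1$ if $\beta<c_-$, and $u(t,\beta t)\to0$ if $\beta>c_+$. If $c_-<\beta<c_+$, its lower limit is $0$ and its upper limit is $1$.

Part (c) answers the question of [DJ] for all data that have an exponential decay rate, finite or infinite, except at the two borderline values $\beta=c_\pm$.

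**Theorem 4 (the exponent is optimal).** Let $K$ be time-independent and $\mu(t)=a_0+\sin\log(1+t)$ with $a_0>1$. Suppose that $\Lambda<\sigma$, $\int K\chi(\Lambda y)\,dy>a_0+1$ and $u_0=O(e^{-\Lambda x})$. Then (S) holds, and there are $c>0$ and $T_i\to\infty$ such that, for each $\vartheta$ and all large $i$,
$$
X_\vartheta(T_i)\le m_\Lambda(T_i)-cT_i^{1/3}.
$$

In $\mathbb R^d$, for a unit vector $e$, define $m_\Lambda(t,e)$ by (3) with $H(s,\lambda(s)e)$ in the numerator.

**Theorem 5 (shape theorem).** Let $d\ge1$ and $\Lambda>0$. Suppose that $\int ke^{\Lambda'|y|}<\infty$ for some $\Lambda'>\Lambda$, that $\sup_{t,e}\int_0^tg(s,\Lambda e)\,ds<\infty$, and that $u_0=O(e^{-\Lambda|x|})$. Put
$$
D(t,x)=\sup_{|e|=1}\big(x\cdot e-m_\Lambda(t,e)\big).
$$
Then there are $c,C>0$ such that $u\le Ce^{-cD}$, and $u\to1$ uniformly on $\{x:D(t,x)\le-Ct^{1/3}\}$.

The main step is Proposition 3.1. It transports a bump of width $t^{1/3}$ along a path at a total cost $e^{-Ct^{1/3}}$. This requires only bounded variation of the decay rate, which monotonicity supplies, and no regularity of the medium. Tilted compactly supported subsolutions go back to [D]. I take from [JZ] the ideas of truncating the kernel and of sweeping the invaded region with a continuous family of subsolutions.

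## 2. One time step

Sections 2 and 3 hold in any dimension. Constants $c,C>0$ may change from line to line, but do not depend on $t$, $j$ or $n$. Open balls are written $\mathbb B(x,r)$. A subscript $j$ on a coefficient denotes its integral over $[j,j+1]$, for example $\mu_j=\int_j^{j+1}\mu$.

Theorems 1, 2 and 5 are invariant under a change of time unit. In Sections 2–5 we choose the unit so that $\bar K_j\ge\lfloor\bar K\rfloor/2$ for all $j$. Let $N^0=K\mathbf 1_{\{|y|\le B_0\}}$. Then $\int N^0_j\ge\kappa:=\lfloor\bar K\rfloor/4$.

A *subkernel* is a measurable $N$ with $N^0\le N\le K$. Set
$$
H^N(t,p)=\int Ne^{p\cdot y}dy-\bar K+\mu,
$$
$$
g^N(t,p)=H^N-p\cdot\nabla_pH^N=\mu-\int(K-N)\,dy-\int N\chi(p\cdot y)\,dy .
$$
Since $\chi'(r)=re^r$, the function $\lambda\mapsto g^N(t,\lambda p)$ is nonincreasing for $\lambda\ge0$. Also
$$
\tfrac34\mu_--\int N\chi(p\cdot y)\,dy\le g^N(t,p)\le\mu_+. \tag{4}
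$$
Convolutions commute. Hence the solution operator of $w_t=N*w+(\mu-\bar K)w$ from time $j$ to time $j+1$ is convolution with the positive measure
$$
\nu^N_j=e^{\mu_j-\bar K_j}\sum_{i\ge0}\frac{N_j^{*i}}{i!},\qquad\text{and}\qquad\int e^{p\cdot y}\,\nu^N_j(dy)=e^{H^N_j(p)}.
$$

**Lemma 2.1.** We have $u(j+1)\le\min(1,\nu_j^K*u(j))$. If $w$ is continuous and $0\le w\le u(j)$, then for every subkernel $N$,
$$
u(j+1)\ge e^{-C_0\|w\|_\infty}\,\nu_j^N*w,\qquad C_0=\ell e^{\mu_+}.
$$

*Proof.* The first claim follows from $f\le\mu$. For the second, let $\tilde u$ solve (1) with $\tilde u(j)=w$. On $[j,j+1]$ we have $\tilde u\le u$ and $\tilde u\le e^{\mu_+}\|w\|_\infty$. Therefore
$$
\tilde u_t\ge N*\tilde u+(\mu-\bar K-C_0\|w\|_\infty)\tilde u,
$$
and comparison gives the claim. ∎

**Lemma 2.2.** There are $c,C,\delta>0$ and points $y_j$ with $|y_j|\le C$ such that $\nu_j^N\ge c\mathbf 1_{\mathbb B(y_j,\delta)}\,dy$ for all $j$ and all subkernels $N$.

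*Proof.* Choose $A$ with $\int(k-A)_+\le\kappa/2$. Then $\min(N_j^0,A)$ has mass at least $\kappa/2$. Normalize it to a probability density $\rho$. This density is supported in $\{|y|\le B_0\}$ and satisfies $\rho\le2A/\kappa$ and $N_j\ge\kappa\rho/2$.

Uniformly in $|\xi|\ge1$ and $\alpha\in\mathbb R$, the set $\{|y|\le B_0:\cos(\xi\cdot y-\alpha)>1-\varepsilon\}$ has measure at most $C\sqrt\varepsilon$. Fix $\varepsilon$ so small that its $\rho$-mass is at most $1/2$. Since $|\hat\rho(\xi)|=\int\rho\cos(\xi\cdot y-\alpha)$ for a suitable $\alpha$, we get $|\hat\rho(\xi)|\le\beta:=1-\varepsilon/2$ for $|\xi|\ge1$. By Plancherel's theorem, $\int|\hat\rho|^2\le C$.

For $i\ge2$, split the Fourier inversion formula for $\rho^{*i}$ at $|\xi|=1$. This gives
$$
|\rho^{*i}(y)-\rho^{*i}(y')|\le C|y-y'|+C\beta^{i-2}.
$$
The density $\rho^{*i}$ is supported in $\{|y|\le iB_0\}$, so it is at least $ci^{-d}$ at some point $y_j$ of that ball. Fix $i$ large and then $\delta$ small, both independently of $j$. Then $\rho^{*i}\ge ci^{-d}/2$ on $\mathbb B(y_j,\delta)$. Now keep only the $i$-th term of $\nu_j^N$. ∎

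Fix $V\ge1$. Call $(N,p)$ *admissible at step $j$* if $N$ is a subkernel,
$$
|p|\le V,\qquad\text{and}\qquad\int(1+|y|^2)e^{p\cdot y}N_j(y)\,dy\le V.
$$
Its *velocity* is $v=\int ye^{p\cdot y}N_j(y)\,dy$. Both $|v|$ and $|g_j^N(p)|$ are bounded in terms of $V$. Define
$$
\phi_R(x)=(1-|x|^2/R^2)_+^2,\qquad\psi_p(x)=e^{-p\cdot x}\phi_R(x).
$$

**Lemma 2.3.** There are $R_0,C_1$, depending on $V$, such that for $R\ge R_0$ and every pair admissible at step $j$,
$$
\nu_j^N*\psi_p\ge\exp\big(g_j^N(p)-C_1R^{-2}\big)\,\psi_p(\cdot-v).
$$

*Proof.* The probability measure $e^{p\cdot y-H_j^N(p)}\nu_j^N(dy)$ is compound Poisson with jump measure $e^{p\cdot y}N_j\,dy$. Let $v+Z$ have this law. Then
$$
\mathbb EZ=0,\qquad\mathbb E|Z|^2=\int|y|^2e^{p\cdot y}N_j\le V,\qquad\mathbb E|e\cdot Z|\ge a\quad(|e|=1). \tag{5}
$$
Here $a>0$ depends only on $V$ and the data. Indeed, by Lemma 2.2 the law of $v+Z$ dominates a fixed multiple of Lebesgue measure on a ball of radius $\delta$. A direct computation gives
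$$
(\nu_j^N*\psi_p)(v+x)=e^{g_j^N(p)}e^{-p\cdot x}\,\mathbb E\phi_R(x-Z).
$$
It therefore suffices to prove $\mathbb E\phi_R(x-Z)\ge(1-CR^{-2})\phi_R(x)$ for $|x|<R$.

Put $q=R^2-|x|^2>0$ and $h=2x\cdot Z-|Z|^2$, so that $R^4\phi_R(x-Z)=(q+h)_+^2$. The inequality $(q+h)_+^2\ge q^2+2qh+h_+^2$ yields
$$
R^4\,\mathbb E\phi_R(x-Z)\ge q^2-2qV+(\mathbb Eh_+)^2.
$$
If $|x|\le R/2$, then $2qV\le3Vq^2/R^2$, which is enough. If $|x|>R/2$ and $R\ge4V/a$, then
$$
\mathbb Eh_+\ge2\,\mathbb E(x\cdot Z)_+-V=\mathbb E|x\cdot Z|-V\ge aR/4 .
$$
In this case we conclude using $2qV\le(aR/4)^2+16V^2q^2/(aR)^2$. ∎

## 3. A lower bound along paths

Take $V$ so large that $(N^0,0)$ is admissible at every step. Fix $x_*$ and $r_*,a_*>0$ with $u_0\ge a_*$ on $\mathbb B(x_*,r_*)$.

A *control of length $n$* consists of a subkernel $N$, a point $z$, and vectors $p_0,\dots,p_{n-1}$ such that:

- **(C1)** $(N,p_j)$ is admissible at step $j$, and $\sum_j|p_{j+1}-p_j|\le V$;
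- **(C2)** $E_j:=\sum_{i=j}^{n-1}g_i^N(p_i)\ge-V$ for all $j$;
- **(C3)** $u_0\ge a_*e^{-\max(E_0,0)}$ on $\mathbb B(x_*+z,r_*)$.

Condition (C3) always holds for $z=0$. Write $v_j$ for the velocity at step $j$, and set $E_n=0$ and $p_n=p_{n-1}$.

**Proposition 3.1.** For each large $t$ there are integers $0\le n_0<n\le t$ and a vector $\zeta$, with $n_0+(t-n)+|\zeta|\le Ct^{1/3}$, such that the following holds. Define the *target* of a control of length $n$ by
$$
\Xi=\zeta+z+\sum_{j=n_0}^{n-1}v_j .
$$
Then $u(t,\Xi)\to1$ as $t\to\infty$, uniformly over all such controls.

The target depends continuously on $z$ and the velocities, and
$$
\Big|\Xi-z-\sum_{j=0}^{n-1}v_j\Big|\le Ct^{1/3}. \tag{6}
$$

*Proof.* Let $R=t^{1/3}$ and $n_0=\lceil2R/\delta\rceil$. Steps 1 and 2 hold for any integer $n\in(n_0,t]$, with constants independent of $n$ and of the control. We choose $n$ in Step 3.

*Step 1: a wide initial bump.* Suppose $u(j)\ge A$ on $\mathbb B(x,r)$ with $r\ge r_*$. Lemma 2.1 with $w=u(j)$ and Lemma 2.2 give $u(j+1)\ge cA$ on $\mathbb B(x+y_j,r+\delta/2)$. Indeed, two balls of radii $r$ and $\delta$ whose centres are less than $r+\delta/2$ apart share a ball of radius $\min(r_*,\delta/4)$.

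Iterate this $n_0$ times, starting from (C3), and use $\max(E_0,0)\le E_{n_0}+CR$. For some $C_2>0$ we get
$$
u(n_0)\ge e^{-E_{n_0}-C_2R}\ \text{ on }\mathbb B(x_{n_0},R),\qquad x_{n_0}:=x_*+z+\sum_{j<n_0}y_j .
$$

*Step 2: transport.* Put $\alpha_{n_0}=(C_2+V+1)R$. For $n_0\le j<n$, put
$$
x_{j+1}=x_j+v_j,\qquad\alpha_{j+1}=\alpha_j+(C_0+C_1)R^{-2}+R|p_{j+1}-p_j|.
$$
Let $w_j=e^{-E_j-\alpha_j}\psi_{p_j}(\cdot-x_j)$. Since $\psi_{p_j}\le e^{VR}$, Step 1 gives $w_{n_0}\le u(n_0)$. By (C2), $\|w_j\|_\infty\le e^{V-R}\le R^{-2}$ for large $t$.

If $w_j\le u(j)$, then Lemmas 2.1 and 2.3 give
$$
u(j+1)\ge\exp\big(-E_{j+1}-\alpha_j-(C_0+C_1)R^{-2}\big)\psi_{p_j}(\cdot-x_{j+1})\ge w_{j+1}.
$$
The last inequality uses $\psi_p\ge e^{-R|p-p'|}\psi_{p'}$. By (C1) and $n\le R^3$, we have $\alpha_n\le CR$. Hence
$$
u(n)\ge e^{-C_3R}\phi_R(\cdot-x_n).
$$

*Step 3: growth.* The pair $(N^0,0)$ has velocity $b(j+1)-b(j)$, and $g_j^{N^0}(0)\ge3\mu_-/4$. Let $\eta=\min(1/2,\mu_-/(4C_0))$. For large $R$ and $A\le\eta$, Lemmas 2.1 and 2.3 show that
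$$
u(j)\ge A\phi_R(\cdot-x)\quad\Longrightarrow\quad u(j+1)\ge e^{\mu_-/4}A\,\phi_R\big(\cdot-x-b(j+1)+b(j)\big).
$$
Let $[t]$ denote the integer part of $t$, and choose $n=[t]-\lceil(1+4C_3/\mu_-)R\rceil$. Iterating, with the amplitude capped at $\eta$, gives
$$
u(j)\ge\eta\,\phi_R\big(\cdot-x_n-b(j)+b(n)\big)\qquad\text{for integers } j\in\big[[t]-R,\,t\big]. \tag{7}
$$
Set $\zeta=x_*+\sum_{j<n_0}y_j+b(t)-b(n)$. It does not depend on the control, it satisfies $|\zeta|\le CR$, and $\Xi=x_n+b(t)-b(n)$.

*Step 4: convergence to $1$.* Fix an integer $Q\ge1$ and let $j=[t]-Q$. Since $b$ is Lipschitz, (7) gives $u(j)\ge\eta/2$ on $\mathbb B(\Xi,R/4)$ for large $t$.

Let $U'=Uf(s,U)$ with $U(j)=\eta/2$. The function $h=(U-u)_+$ satisfies $0\le h\le1$ and $h_s\le k*h+Ch$. At time $j$ it vanishes on $\mathbb B(\Xi,R/4)$. Iterating the integrated inequality gives
$$
h(t,\Xi)\le e^{C(Q+1)}\sum_{i\ge1}\frac{(Q+1)^i}{i!}\int_{|y|\ge R/4}k^{*i}(y)\,dy,
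$$
which tends to $0$ as $t\to\infty$. The function $\inf_sf(s,\cdot)$ is continuous and positive on $[0,1)$. So $U(t)\to1$ as $Q\to\infty$, uniformly in $t$. Let $t\to\infty$ and then $Q\to\infty$. ∎

## 4. The variational problem and the upper bound

This section applies in three situations:

1. $d=1$, $e=1$, $N=K$ and $\Lambda<\sigma$;
2. $d=1$, $e=1$, $N=K\mathbf 1_{\{|y|\le B\}}$ with $B\ge B_0$, and any finite $\Lambda>0$;
3. the setting of Theorem 5, with $N=K$ and any unit vector $e$. All constants are then uniform in $e$.

Write
$$
I_t[\lambda]=\int_0^t\frac{H^N(s,\lambda(s)e)}{\lambda(s)}\,ds,
$$
and let $m^N_\Lambda(t)$ be its infimum over nonincreasing $\lambda:[0,t]\to(0,\Lambda]$. By continuity, allowing the value $\Lambda$ does not change the infimum in (3).

By dominated convergence, we can choose $\underline\lambda\in(0,\Lambda)$, independently of $N$, such that
$$
\int k\,\chi(\underline\lambda e\cdot y)\,dy\le\frac{\mu_-}4,\qquad\int_{|y|\le B_0}k\,\chi(-\underline\lambda e\cdot y)\,dy\le\frac{\mu_-}4. \tag{8}
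$$
By (4), $g^N(s,\lambda e)\ge\mu_-/2$ for $0\le\lambda\le\underline\lambda$. For $\lambda\in[\underline\lambda,\Lambda]$, the functions $H^N$ and $g^N$ are bounded, and the pairs $(N,\lambda e)$ are admissible for a fixed $V$. In the variable $\theta=1/\lambda$,
$$
\partial_\theta\big[\theta H^N(s,e/\theta)\big]=g^N(s,e/\theta). \tag{9}
$$

**Lemma 4.1.** The infimum defining $m_\Lambda^N$ may be restricted to $\lambda\ge\underline\lambda$. For such $\lambda$,
$$
\Big|I_t[\lambda]-\sum_{j<[t]}\frac{H_j^N(\lambda(j)e)}{\lambda(j)}\Big|\le C. \tag{10}
$$
The function $m_\Lambda^N$ is Lipschitz in $t$. For $0<\Lambda'<\Lambda$,
$$
0\le m^N_{\Lambda'}(t)-m^N_\Lambda(t)\le\mu_+t\Big(\frac1{\Lambda'}-\frac1\Lambda\Big). \tag{11}
$$

*Proof.* By (9), replacing $\lambda$ by $\max(\lambda,\underline\lambda)$ does not increase $I_t$. Also by (9), the error on $[j,j+1]$ in (10) is at most $C(\theta(j+1)-\theta(j))$, and these errors telescope. The remaining interval $[[t],t]$ contributes at most $C$.

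Lipschitz continuity follows by restricting a competitor, or by extending it with the value $\underline\lambda$. For (11), replace $\lambda$ by $\min(\lambda,\Lambda')$ and use $g^N\le\mu_+$. ∎

For $N=K$ and $d=1$, inequality (11) extends to $\Lambda=\sigma$ by taking limits.

**Lemma 4.2.** The sum $\sum_{j<n}H_j^N(\lambda_je)/\lambda_j$ has a unique minimizer over $\Lambda\ge\lambda_0\ge\dots\ge\lambda_{n-1}>0$, and this minimizer satisfies $\lambda_{n-1}\ge\underline\lambda$. For $p_j=\lambda_je$ we have $E_j\ge0$ for all $j$, and
$$
\Big|\frac{E_0}\Lambda+e\cdot\sum_{j<n}v_j-m_\Lambda^N(n)\Big|\le C,\qquad E_0\le\Gamma(n),
$$
where $\Gamma(t):=\max_{0\le s\le t}\int_0^sg^N(r,\Lambda e)\,dr$.

*Proof.* As above, we may restrict to $\lambda_j\ge\underline\lambda$, so a minimizer exists by compactness. Since $N_j\not\equiv0$, the function $g_j^N(\lambda e)$ is strictly decreasing in $\lambda$. By (9), the sum is strictly convex in the variables $\theta_j=1/\lambda_j$. This gives uniqueness. By (10), the minimum is $m_\Lambda^N(n)+O(1)$.

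Write $\theta_j=1/\Lambda+\sum_{i\le j}\tau_i$. The only constraints are $\tau_i\ge0$, and the derivative of the sum in $\tau_j$ is $E_j$. At the minimizer, therefore, $E_j\ge0$ and $\tau_jE_j=0$. Hence
$$
\sum_j\frac{H_j^N(p_j)}{\lambda_j}-e\cdot\sum_jv_j=\sum_j\theta_jg_j^N(p_j)=\frac{E_0}\Lambda+\sum_i\tau_iE_i=\frac{E_0}\Lambda .
$$
Finally, let $i$ be the first index with $\tau_i>0$, or $i=n$ if there is none. Then $E_i=0$, so $E_0=\sum_{j<i}g_j^N(\Lambda e)\le\Gamma(n)$. ∎

**Lemma 4.3.** Let $N=K$ and $u_0(x)\le Ae^{-\Lambda x\cdot e}$. For every nonincreasing $\lambda:[0,t]\to[\underline\lambda,\Lambda]$,
$$
u(t,x)\le C\exp\big(-\lambda(t)(x\cdot e-I_t[\lambda])\big).
$$
Consequently $u(t,x)\le C\exp(-\underline\lambda(x\cdot e-m^K_\Lambda(t)))$.

*Proof.* The function $S_\lambda(r)=\min(1,e^{-\lambda r})$ is nonincreasing in $\lambda$. Put $Y_0=\Lambda^{-1}\log A$ and $Y_{j+1}=Y_j+H_j(\lambda(j)e)/\lambda(j)$. By Lemma 2.1 and induction,
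$$
u(j,x)\le S_{\lambda(j)}(x\cdot e-Y_j)\qquad(j\le t).
$$
In particular, $u([t],x)\le e^{-\lambda(t)(x\cdot e-Y_{[t]})}$. The linear evolution from $[t]$ to $t$ multiplies this exponential by a bounded factor. Now (10) gives the first claim.

Since $u\le1$, we obtain $u(t,x)\le CS_{\underline\lambda}(x\cdot e-I_t[\lambda])$. Minimizing over $\lambda$ gives the second claim. ∎

## 5. Proofs of Theorems 1, 2 and 5

**Proposition 5.1.** In situations 1 and 2 of Section 4, $u(t,b(t))\to1$, and $u\to1$ uniformly for
$$
b(t)\le x\le m_\Lambda^N(t)-\Gamma(t)/\Lambda-Ct^{1/3}.
$$
If $\liminf_{x\to+\infty}e^{\Lambda x}u_0(x)>0$, the term $\Gamma(t)/\Lambda$ can be omitted.

*Proof.* Take $n$ from Proposition 3.1 and $p_j=\lambda_j$ from Lemma 4.2. In general take $z=0$. Under the additional assumption on $u_0$, choose $x_*,r_*,a_*$ so that $u_0\ge a_*e^{-\Lambda z}$ on $\mathbb B(x_*+z,r_*)$ for all $z\ge0$, and take $z=E_0/\Lambda$.

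In both cases we have a control. By (6) and Lemmas 4.1 and 4.2, its target is at least the right endpoint of the asserted interval. Deform this control continuously in four stages:

1. Decrease $z$ to $0$.
2. Take $p_j=\min(\lambda_j,\tau)$, with $\tau$ decreasing from $\Lambda$ to $\underline\lambda$.
3. Keep $p_j=\underline\lambda$ and move $N$ linearly to $N^0$.
4. Keep $N^0$ and take $p_j=p$, with $p$ decreasing from $\underline\lambda$ to $-\underline\lambda$.

Condition (C1) holds throughout with a fixed $V$, and (C3) is preserved. In stage 2 the sums $E_j$ can only increase. In stages 3 and 4 all their terms are positive, by (4) and (8). So (C2) holds too.

In stage 4, (5) gives $\partial_pv_j=\mathbb EZ^2\ge a^2$, and $\sum_jv_j=b(n)$ at $p=0$. During this stage the target therefore passes from above $b(t)+ct$ to below $b(t)-ct$. By the intermediate value theorem, $b(t)$ and every point of the asserted interval are targets of controls. Proposition 3.1 concludes the proof. ∎

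**Proof of Theorem 1.** Part (a) is Lemma 4.3. Part (b) is Proposition 5.1 with $N=K$, because (S) says that $\Gamma$ is bounded. The bounds on $X_\vartheta$ follow from these two parts and $u(t,b(t))\to1$. ∎

**Proof of Theorem 2.** For (a), apply Theorem 1(a) with $\Lambda'<\Lambda$ close to $\Lambda$, and use (11). If $\omega_+\le\Lambda<\sigma$, apply Theorem 1(b) with a rate slightly larger than $\Lambda$, and use (11) again.

If $\Lambda=\sigma=\infty$, apply Proposition 5.1 with $N=K$ and a large finite $\Lambda'$. This suffices because $m_{\Lambda'}\ge m_\infty$ and $\Gamma(t)/\Lambda'\le\mu_+t/\Lambda'$.

It remains to treat $\Lambda=\sigma<\infty$. Choose $\Lambda'<\sigma<\Lambda''$ with $\mu_+(1/\Lambda'-1/\Lambda'')\le\varepsilon/4$, and take $\underline\lambda<\Lambda'$. Let $N=K\mathbf 1_{\{|y|\le B\}}$. For large $B$ and all $\lambda\in[\underline\lambda,\Lambda']$,
$$
\frac{H(s,\lambda)-H^N(s,\lambda)}\lambda\le\frac1{\underline\lambda}\int_{|y|>B}k(y)(1+e^{\Lambda'y})\,dy\le\frac\varepsilon4 .
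$$
Together with (11), this gives
$$
m^N_{\Lambda''}(t)\ge m^N_{\Lambda'}(t)-\varepsilon t/4\ge m_\sigma(t)-\varepsilon t/2.
$$
By (T), we can also take $B$ so large that the function $\Gamma$ associated with $(N,\Lambda'')$ satisfies $\Gamma(t)/\Lambda''\le\varepsilon t/4$ for large $t$. Proposition 5.1 now gives (b). The assertion on $X_\vartheta$ follows as before. ∎

**Proof of Theorem 5.** The upper bound is Lemma 4.3, applied in every direction.

For the lower bound, let $\lambda_j(e)$ be the minimizer of Lemma 4.2. It is continuous in $e$, being the unique minimizer of a jointly continuous function on a fixed compact set. For $q=\tau e$ in the closed unit ball, with $0\le\tau\le1$, take
$$
N=K,\qquad z=0,\qquad p_j=\tau\lambda_j(e)e.
$$
These are controls for a fixed $V$, since decreasing $\tau$ increases each $E_j$. Their target $\Xi(q)$ is continuous on the ball, including at $q=0$.

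By hypothesis, $\Gamma$ is bounded uniformly in $e$. So (6) and Lemmas 4.1 and 4.2 give
$$
\Xi(e)\cdot e\ge m_\Lambda(t,e)-Ct^{1/3}\qquad(|e|=1).
$$
If $D(t,x)\le-Ct^{1/3}$, then $(\Xi(e)-x)\cdot e\ge0$ on the unit sphere. By the standard corollary of Brouwer's theorem, $\Xi(q)=x$ for some $q$ in the ball. Proposition 3.1 concludes the proof. ∎

## 6. Proof of Theorem 3

**(a)** By monotone convergence it suffices to treat $\Lambda<\sigma$. The function
$$
\Theta(\lambda)=\lambda L'(\lambda)-L(\lambda)=\int K(y)\chi(\lambda y)\,dy
$$
increases strictly from $0$. Hence $(L(\lambda)+a)/\lambda$ has a unique minimizer on $(0,\Lambda]$, namely
$$
\lambda_*(a)=\Theta^{-1}\big(\min(a,\Theta(\Lambda))\big),
$$
and $\lambda_*$ is nondecreasing in $a$.

The function $W=\hat M_t-M$ is nonnegative and vanishes at $0$ and $t$. For nonincreasing $\lambda$ and $\theta=1/\lambda$, integration by parts gives
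$$
I_t[\lambda]=\int_0^t\frac{L(\lambda)+\hat M_t'}{\lambda}\,ds+\int_0^tW\,d\theta\ \ge\ \int_0^tc_\Lambda(\hat M_t')\,ds .
$$
The choice $\lambda=\lambda_*(\hat M_t')$ is nonincreasing. It is constant on each component of $\{W>0\}$, because $\hat M_t$ is affine there. It therefore gives equality.

**(b)** By Theorem 2, $X_\vartheta=m_\Lambda+o(t)$. The function $c_\Lambda$ is concave and continuous on $(0,\infty)$. It is also strictly increasing on $[\mu_-,\mu_+]$. For finite $\Lambda$ its slopes are at least $1/\Lambda$. For $\Lambda=\infty$, the assumption $\int_0^\infty K>0$ gives $\Theta(\Lambda_1)>\mu_+$ for some finite $\Lambda_1$, and then $c_\infty=c_{\Lambda_1}$ on this interval.

Let $\mathcal P$ be the set of Lipschitz functions $P$ on $[0,1]$ with $P(0)=0$ and $\mu_-\le P'\le\mu_+$. It is compact for uniform convergence. Put $\Phi_s(P)=\int_0^sc_\Lambda(\hat P_s')$.

Each $\Phi_s$ is continuous on $\mathcal P$. Indeed, uniform convergence passes to concave majorants, and their derivatives then converge almost everywhere. With $P^t(s)=M(ts)/t$, part (a) gives $m_\Lambda(ts)=t\,\Phi_s(P^t)$.

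If $M(t)/t\to a$, then $P^t(s)\to as$ uniformly, so $m_\Lambda(t)/t\to c_\Lambda(a)$.

Conversely, suppose that $m_\Lambda(t)/t$ converges. Its limit is $c_\Lambda(a)$ for a unique $a\in[\mu_-,\mu_+]$. Any limit point $P$ of $P^t$ as $t\to\infty$ satisfies $\Phi_s(P)=c_\Lambda(a)s$ for all $s$. By part (a), $\Phi_s(P)$ is the infimum (3) for the growth rate $P'$. Splitting that integral at $s$ gives
$$
\Phi_{s'}(P)\ge\Phi_s(P)+\int_s^{s'}c_\Lambda(P')\qquad(s<s').
$$
Thus $c_\Lambda(P')\le c_\Lambda(a)$ almost everywhere, and so $P(1)\le a$. On the other hand, Jensen's inequality gives $c_\Lambda(a)=\Phi_1(P)\le c_\Lambda(P(1))$, so $P(1)\ge a$. Every limit point of $M(t)/t$ therefore equals $a$.

**(c)** Here $b(t)=b(1)t\le\beta t$. The first two assertions follow directly from Theorem 2. For the third, apply Theorem 2 along sequences on which $m_\Lambda(t)/t$ tends to $c_-$ and to $c_+$. ∎

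## 7. Proof of Theorem 4

Condition (S) holds because $g(s,\Lambda)=\mu(s)-\Theta(\Lambda)<0$. For a large integer $i$, define $s_0$ and $T=T_i$ by
$$
\log(1+s_0)=(2i+1)\pi,\qquad\log(1+T)=(2i+1)\pi+1 .
$$
Then $T-s_0\ge T/2$, and $-C/T\le\mu'\le-c/T$ on $[s_0,T]$.

With $\tau=\log(1+s)$ we have
$$
M(s)-a_0s=\tfrac12e^\tau(\sin\tau-\cos\tau)+\tfrac12 .
$$
This function attains its maximum over $[0,s_0]$ at $s_0$. So all slopes of $\hat M_{s_0}$ are at least $a_0=\mu(s_0)$. Since $M$ is concave on $[s_0,T]$, the majorant $\hat M_T$ equals $\hat M_{s_0}$ on $[0,s_0]$ and $M$ on $[s_0,T]$.

For $s\in[s_0,T]$ put
$$
\lambda(s)=\lambda_*(\mu(s)),\qquad Y(s)=m_\Lambda(s_0)+\int_{s_0}^sc_\Lambda(\mu).
$$
By Theorem 3(a), $Y(T)=m_\Lambda(T)$. Since $\Theta(\lambda(s))=\mu(s)$ and $\Theta'=\lambda L''$, we have
$$
Y'=\frac{H(s,\lambda)}\lambda=L'(\lambda),\qquad c_4\le-T\lambda'\le C_4,\qquad c_4\le L''(\lambda)\le C_4,
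$$
with positive constants independent of $i$.

The optimal rate for the horizon $s_0$ is at least $\lambda_*(a_0)$, and we may give it that value at $s_0$. Lemma 4.3 then yields
$$
u(s_0,x)\le Ce^{-\lambda(s_0)(x-Y(s_0))}.
$$

Let $R=T^{1/3}$ and $\xi=(x-Y(s))/R$. For $0<\eta\le1/2$ and $\gamma>0$, define
$$
\bar u=G\,\Psi(\xi),\qquad G=A\exp\Big(-\lambda(s)(x-Y(s))-\frac{\gamma(s-s_0)}{R^2}\Big),\qquad\Psi(\xi)=1+\eta\cos\xi .
$$
Fix $A\ge2$, independently of $i$, so that $\bar u(s_0)\ge u(s_0)$.

Expand $\Psi(\xi-y/R)$ to second order. The remainder is controlled by $\int K|y|^3e^{\lambda y}\le C$. The terms involving $Y'$ cancel by the two identities above, and we obtain
$$
\frac{R^2}G\Big(\bar u_s-K*\bar u+(\bar K-\mu)\bar u\Big)=(-T\lambda')\,\xi\Psi-\gamma\Psi+\frac\eta2L''(\lambda)\cos\xi+O(R^{-1}), \tag{12}
$$
uniformly in $\xi$ and $s$. There are three regions, defined by a parameter $\varepsilon\in(0,1)$.

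- For $\xi\ge1$, the right side of (12) is at least $c_4/2-C_4\eta/2-2\gamma-O(R^{-1})$.
- For $-\varepsilon\le\xi\le1$, it is at least $c_4\eta/4-2C_4\varepsilon-2\gamma-O(R^{-1})$.
- For $\xi\le-\varepsilon$, we have $\bar u\ge\exp((\underline\lambda\varepsilon-\gamma)R)$.

Choose $\eta$, then $\varepsilon$, then $\gamma$ small. For large $i$, the expression (12) is positive in the first two regions, and $\bar u\ge1$ in the third.

Thus $\bar u$ is a supersolution of the linearized equation wherever $u>\bar u$. The bounded function $h=(u-\bar u)_+$ therefore satisfies $h_s\le K*h+\mu_+h$ and $h(s_0)=0$. By Gronwall's inequality, $h=0$. At time $T$ this gives
$$
u(T,x)\le2A\exp\big(-\lambda(T)(x-m_\Lambda(T))-\gamma T^{1/3}/2\big).
$$
The theorem follows with $c=\gamma/(4\Lambda)$. ∎

## 8. The earlier theorems as special cases

**Averaging.** Suppose that for each $\lambda\in(0,\Lambda)$ there is a number $h(\lambda)$ with
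$$
\int_r^sH(\cdot,\lambda)\ge(s-r)h(\lambda)-o(t)\qquad\text{uniformly for }0\le r\le s\le t.
$$
Then
$$
\liminf_{t\to\infty}\frac{m_\Lambda(t)}t\ge\inf_{0<\lambda<\Lambda}\frac{h(\lambda)}\lambda. \tag{13}
$$
Indeed, by Lemma 4.1 and (9), at a cost $\varepsilon t$ we may restrict to competitors with values in a fixed finite subset of $(0,\Lambda)$. Being monotone, such a competitor is constant on boundedly many intervals, and we apply the assumption on each.

One may always take $h(\lambda)=\lfloor H(\cdot,\lambda)\rfloor$. One may also take the Cesàro mean $h(\lambda)=\lim t^{-1}\int_0^tH(\cdot,\lambda)$ if it exists for every $\lambda$. In that case, constant competitors show that $m_\Lambda(t)/t$ converges to the right side of (13).

**The theorem of [JZ].** If uniform means $\langle K\rangle$ and $\langle\mu\rangle$ exist, (T) reads
$$
\int\langle K\rangle(y)\,\chi(\lambda y)\,dy\ge\langle\mu\rangle\qquad(\lambda>\sigma).
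$$
In their cases (i) and (iii), equality is reached at some $\lambda\le\sigma$. In case (ii), $\sigma=\infty$. In case (iv), their endpoint assumption makes the integral infinite. So (T) holds in all four cases. Their spreading theorem follows from Theorem 2, its mirror image and the averaging statement above. Cesàro means suffice for this argument.

**The theorems of [DJ].** Their upper bounds follow from Theorem 1(a) by taking a constant competitor in (3). Their lower bounds follow from Theorem 2(b) and (13), once $b(t)$ is replaced by $0$. We now justify that replacement.

Suppose that $K$ is time-independent and continuous, $K(0)>0$ and $\lfloor\mu\rfloor>\bar K$. The velocity $v(p)=\int ye^{py}N^0\,dy$ is strictly increasing and tends to $-\infty$ as $p\to-\infty$. If $v(0)\le0$, then $b\le0$ and there is nothing to prove.

Otherwise $v(p')=0$ for some $p'<0$. Then $g^{N^0}(\cdot,p')=H^{N^0}(\cdot,p')\ge\mu-\bar K$ has positive least mean. So does $g^{N^0}(\cdot,p'')$ for some $p''<p'$, and its integrals over all intervals are therefore bounded below. By monotonicity, the constant choices $p_j=p\in[p'',0]$ satisfy (C2) with a fixed $V$. Since $v(p'')<0$, running stage 4 of Proposition 5.1 down to $p''$ covers $[0,b(t)]$.

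**The improvement is strict.** Let $K$ be the standard Gaussian density, let $f=\mu(t)(1-u)$, and let $u_0$ have compact support. Take $\mu=2$ on the intervals $[2^i,2^i+i]$ for $i\ge3$, and $\mu=3$ at distance at least $1$ from them, with linear interpolation in between.

There is no uniform mean, so [JZ] does not apply. The bounds (2) give the speeds $c_\infty(2)$ and $(L(\lambda^*)+3)/\lambda^*$, where $\Theta(\lambda^*)=2$. By Theorem 3 the true speed is $c_\infty(3)$, which lies strictly between them.
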